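\documentclass[11pt]{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}

\newcommand{\cP}{\mathcal{P}}

\title{Sparse spanning $k$-strong oriented subdigraphs in split digraphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Jackson and Thomassen says that one arc can be deleted from each $2$-cycle of a $2k$-strong digraph so that what remains is $k$-strong. For split digraphs $D=(V_1,V_2;A)$ of order $n$, Zhou, Bang-Jensen and Yan proved a sparse version under a degree condition: if $D$ is $k$-strong and $\delta^0(D)\ge 26k+15$, then a spanning $k$-strong oriented subdigraph with at most $kn+k|V_1|+98k^2+38k+3$ arcs can be found in polynomial time. We give a short proof of their theorem which relies only on the classical theorems of Euler, K\H{o}nig and Menger. The idea is to orient the whole digraph first, so that no later step has to avoid $2$-cycles. The proof also lowers the degree bound to $24k$ and the arc bound to $kn+k|V_1|+68k^2$.
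\end{abstract}

\section{Introduction}

A digraph is \textbf{oriented} if it has no $2$-cycle. If we delete exactly one arc from each $2$-cycle of a digraph $D$, the result is an \textbf{orientation} of $D$. For a positive integer $k$, we call $D$ \textbf{$\boldsymbol{k}$-strong} if it has more than $k$ vertices and $D\setminus S$ is strongly connected for every set $S$ of fewer than $k$ vertices. We are interested in spanning $k$-strong subdigraphs that are oriented and also have few arcs. The main question about the first requirement is the following.

\begin{conjecture}[Jackson and Thomassen \cite{thomassen}]\label{conj}
If a digraph is $2k$-strong, then it has a $k$-strong orientation.
\end{conjecture}

The case $k=1$ follows from a theorem of Boesch and Tindell \cite{boesch}. For larger $k$, sufficiently high connectivity is known to force a $k$-strong orientation in some special classes. They include locally semicomplete digraphs (Guo \cite{guo}), symmetric digraphs (Garamv\"olgyi, Jord\'an, Kir\'aly and Vill\'anyi \cite{gjkv}) and extended semicomplete digraphs (Zhou, Bang-Jensen, Zhou and Yan \cite{zbzy}). Bang-Jensen and Wei \cite{bw} found sharp degree conditions for large dense digraphs.

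As for the second requirement, a $k$-strong digraph of order $n$ has at least $kn$ arcs. Bang-Jensen \cite{bang} asked whether each $k$-strong tournament has a spanning $k$-strong subdigraph that exceeds this number by at most some function $g(k)$. Examples of Bang-Jensen, Huang and Yeo \cite{bhy} force $g(k)\ge k(k-1)/2$. Kang, Kim, Kim and Suh \cite{kkks} answered the question with $g(k)=750k^2\log_2(k+1)$, and Kang \cite{kang} reduced this to $800k^2$.

In a \textbf{split digraph} $D=(V_1,V_2;A)$, the vertex set is the disjoint union of $V_1$ and $V_2$, no two vertices of $V_1$ are adjacent, and any two vertices of $V_2$ are adjacent. Zhou, Bang-Jensen and Yan met both requirements in this class. Below, $\delta^0(D)$ is the \textbf{minimum semi-degree}, that is, the smallest in-degree or out-degree in $D$.

\begin{theorem}[\cite{zby}]\label{old}
Let $D=(V_1,V_2;A)$ be a $k$-strong split digraph on $n$ vertices. If $\delta^0(D)\ge 26k+15$, then one can find in polynomial time a spanning $k$-strong oriented subdigraph of $D$ with at most $kn+k|V_1|+98k^2+38k+3$ arcs.
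\end{theorem}

The term $kn+k|V_1|$ cannot be improved, and a term of order $k^2$ is needed; see \cite[Section 4]{zby}. The purpose of this paper is to give a short proof of Theorem~\ref{old}. We obtain it with slightly better constants.

\begin{theorem}\label{main}
Let $D=(V_1,V_2;A)$ be a $k$-strong split digraph on $n$ vertices. If $\delta^0(D)\ge 24k$, then one can find in polynomial time a spanning $k$-strong oriented subdigraph of $D$ with at most $kn+k|V_1|+68k^2$ arcs.
\end{theorem}

We keep the general plan of \cite{kkks,kang,zby}, in which sparse acyclic subdigraphs and short fans lead every vertex to and from a system of $k$ disjoint paths. Most of the work in \cite{zby} goes into finding the fans without creating $2$-cycles. They are built one after another, by an induction with six invariants, from nearly dominating sets and a rerouting lemma, and the degrees in the acyclic subdigraphs must be capped to leave room for them.

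Two observations remove this work. First, we can afford to orient all of $D$ at the start, since an Eulerian orientation of the $2$-cycles only halves the semi-degree. Second, the fans can be aimed at the vertices of smallest out-degree within $V_2$, where they are found by Menger's theorem and a comparison of two degrees. This comparison survives the reversal of arcs along the $k$ disjoint paths. Hence all parts of the construction lie in one fixed oriented graph and may overlap freely. The absorbing subdigraph of \cite{zby} and the separate treatment of the vertices in the dominating sets also become unnecessary.

Section 2 fixes the notation. Subsection 3.1 contains four lemmas, each proved in full, and Subsection 3.2 derives Theorem~\ref{main} from them. In Section 4 we note that semi-degree $8k+4$ is enough when the number of arcs is not restricted.

\section{Notation}

We follow \cite{book} for standard terms. Digraphs have no loops or parallel arcs. We write $N^+_D(v)$, $d^+_D(v)$ and $d^-_D(v)$ for the out-neighbourhood, out-degree and in-degree of $v$, and we say that $u$ \textbf{dominates} $v$ if $uv$ is an arc. The digraph $D\setminus S$ arises from $D$ by deleting the vertices or arcs in $S$, and the \textbf{converse} of $D$ arises by reversing all arcs. A \textbf{matching} is a set of arcs with distinct tails and distinct heads. The head of one arc may be the tail of another, so the arcs of a family of disjoint paths form a matching.

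Paths are directed and may consist of one vertex, and disjoint means vertex-disjoint. A path $v_1v_2\cdots v_r$ is \textbf{minimal} in $D$ if $D$ has no arc $v_iv_j$ with $j\ge i+2$. For disjoint vertex sets $Z$ and $X$, a \textbf{$\boldsymbol{(Z,X)}$-path} starts in $Z$, ends in $X$ and has no internal vertex in $Z\cup X$.

A \textbf{$\boldsymbol{(u,X)}$-fan} consists of $|X|$ paths, one from $u$ to each vertex of $X$, any two of which have only $u$ in common. We allow $u\in X$, in which case one path has length $0$. Note that a set of fewer than $k$ vertices, not containing $u$, misses at least one of any $k$ paths of such a fan.

\section{Sparse spanning $k$-strong oriented subdigraph}

\subsection{Preliminaries}

Apart from Euler tours, we use only the following two classical results. The paths and the matching in them can be found in polynomial time (see \cite{book}).

\begin{theorem}[Menger \cite{menger}]\label{menger}
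Let $Z$ and $X$ be disjoint vertex sets of a digraph. If no set of fewer than $t$ vertices meets all paths from $Z$ to $X$, then there are $t$ disjoint $(Z,X)$-paths.
\end{theorem}

\begin{theorem}[K\H{o}nig \cite{konig}]\label{konig}
If $M$ is a largest matching in an arc set $E$, then there are vertex sets $I$ and $J$ with $|I|+|J|=|M|$ such that every arc of $E$ has its tail in $I$ or its head in $J$.
\end{theorem}

Since the average in-degree in a tournament of order $m$ is $(m-1)/2$, for each positive integer $r$,
\begin{equation}\label{avg}
\text{every tournament of order at least $2r$ has a vertex of in-degree at least $r$.}
\end{equation}

The first lemma is folklore. Balanced orientations of this kind are also used in \cite{bw}.

\begin{lemma}\label{euler}
Every digraph $D$ has an orientation $G$ with $\delta^0(G)\ge\lfloor\delta^0(D)/2\rfloor$.
\end{lemma}

\begin{proof}
Form the graph on $V(D)$ whose edges are the $2$-cycles of $D$, join a new vertex to all vertices of odd degree, and take an Euler tour of each component. From each $2$-cycle keep the arc that agrees with the tour. A vertex on $q$ of the $2$-cycles keeps at least $\lfloor q/2\rfloor$ out-arcs and at least $\lfloor q/2\rfloor$ in-arcs from them, and it keeps all its other arcs.
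\end{proof}

The next lemma is a variant of the degree count behind the nearly dominating vertices used in \cite{zby,zy}. The slack of $2$ is what will allow us to reverse arcs.

\begin{lemma}\label{degree}
Let $\{x\}$, $Z$ and $S$ be disjoint vertex sets of a tournament $T$. Suppose that $|Z|\ge 2|S|+4$ and that $d^+_T(x)\le d^+_T(z)+2$ for all $z\in Z$. Then $T\setminus S$ has a path of length at most $2$ from $Z$ to $x$.
\end{lemma}

\begin{proof}
By \eqref{avg}, some $z\in Z$ has at least $|S|+2$ in-neighbours in $Z$. If the path does not exist, then $x$ dominates $z$, these in-neighbours, and all of $N^+_T(z)\setminus S$. Hence
\[
d^+_T(x)\ge 1+(|S|+2)+(d^+_T(z)-|S|)=d^+_T(z)+3,
\]
a contradiction.
\end{proof}

All our fans come from the following lemma. As in \cite{zby}, a fan is made of two halves.

\begin{lemma}\label{fan}
Let $G$ be an oriented split digraph with parts $V_1,V_2$, and let $T=G[V_2]$. Let $X$ be a set of $t$ vertices of $V_2$ such that $d^+_T(x)\le d^+_T(z)+2$ for all $x\in X$ and $z\in V_2\setminus X$. If $\delta^0(G)\ge 4t+1$, then for every vertex $u$ of $G$ there is a $(u,X)$-fan in $G$ whose paths have length at most $4$.
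\end{lemma}

\begin{proof}
Every vertex has at least $3t+1$ out-neighbours outside $X$. Take $3t+1$ arcs from $u$ to vertices outside $X$. One at a time, extend each of them that ends in $V_1$ by an arc to a vertex of $V_2\setminus X$ that is not the end of any of the other $3t$ paths. This vertex is not $u$, because $G$ is oriented. We obtain a $(u,Z)$-fan with $Z\subseteq V_2\setminus X$ and $|Z|=3t+1$, whose paths have length $1$ or $2$ and have no internal vertex in $V_2$.

Let $T'$ be the spanning subdigraph of $T$ formed by the arcs with tail in $Z$ or head in $X$. Let $S\subseteq V_2$ with $|S|\le t-1$. Then there is a vertex $x\in X\setminus S$, and $|Z\setminus S|\ge 2t+2\ge 2|S|+4$. So Lemma~\ref{degree} gives a path of length at most $2$ from $Z\setminus S$ to $x$ that avoids $S$, and this path lies in $T'$. By Theorem~\ref{menger}, $T'$ has $t$ disjoint $(Z,X)$-paths. They have length at most $2$, since only the first arc of a $(Z,X)$-path has its tail in $Z$ and only the last has its head in $X$.

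If one of these $t$ paths contains $u$, keep only its part from $u$ onwards. Precede each of the others by the path of the $(u,Z)$-fan that ends at its initial vertex. This gives the required fan.
\end{proof}

The last lemma is a simplified form of \cite[Lemma 3.4]{kkks}. The argument is due to Kang, Kim, Kim and Suh, and we include it to keep the paper self-contained. The ordering it uses is a local median order in the sense of Havet and Thomass\'e \cite{ht}.

\begin{lemma}\label{acyclic}
Let $T$ be a tournament of order $m\ge0$, let $M_0$ be a matching in $T$, and let $c\ge0$ be an integer. Then $T\setminus M_0$ has an acyclic spanning subdigraph with at most $c(m+c+2)$ arcs in which at most $2c+1$ vertices have out-degree less than $c$, and at most $2c+1$ have in-degree less than $c$.
\end{lemma}

\begin{proof}
We may assume $m\ge1$. Given an ordering $v_1,\dots,v_m$ of $V(T)$, call an arc $v_iv_j$ \textbf{forward} if $i<j$. Start with any ordering, and move one vertex to a new position as long as this increases the number of forward arcs. The process stops after at most $\binom m2$ moves. Then, for all $i<j$,
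\begin{equation}\label{median}
\begin{gathered}
\text{$v_i$ dominates at least half of $v_{i+1},\dots,v_j$, and}\\
\text{$v_j$ is dominated by at least half of $v_i,\dots,v_{j-1}$,}
\end{gathered}
\end{equation}
since otherwise we could move $v_i$ just after $v_j$, or $v_j$ just before $v_i$.

For $\ell=1,\dots,c$ in turn, let $E_\ell$ be the set of forward arcs outside $M_0\cup\dots\cup M_{\ell-1}$, and let $M_\ell$ be a largest matching in $E_\ell$. We show that $|M_\ell|\ge m-1-2\ell$. Take $I$ and $J$ from Theorem~\ref{konig}. No forward arc leaves $v_m$, so $|I|+|J|=|M_\ell|<m$. Let $v_i$ be the first vertex outside $I$ and $v_j$ the last vertex outside $J$. If $i\ge j$, then $|M_\ell|\ge(i-1)+(m-j)\ge m-1$. If $i<j$, then by \eqref{median} at least $(j-i)/2-\ell$ arcs of $E_\ell$ go from $v_i$ to $\{v_{i+1},\dots,v_j\}$, and their heads lie in $J$. Likewise, at least $(j-i)/2-\ell$ of $v_i,\dots,v_{j-1}$ lie in $I$. Thus
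\[
|M_\ell|\ge(i-1)+(m-j)+(j-i-2\ell)=m-1-2\ell .
\]

Hence $M=M_1\cup\dots\cup M_c$ has at least $cm-c(c+2)$ arcs, and its in-degrees and out-degrees are at most $c$. By \eqref{median}, each vertex other than the last $2c+1$ is the tail of at least $c$ forward arcs outside $M_0$. Add just enough of them to $M$ to raise its out-degree to $c$. In total this takes at most $\sum_v(c-d^+_M(v))=cm-|M|$ arcs. In the same way, at most $cm-|M|$ further forward arcs outside $M_0$ give in-degree at least $c$ to each vertex other than the first $2c+1$. The resulting digraph has only forward arcs, and their number is at most $2cm-|M|\le c(m+c+2)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\textbf{Sketch of Proof.} We first fix an orientation $G$ of $D$ that contains $k$ disjoint paths from a set $X_0$ of vertices of small out-degree to a set $Y_0$ of vertices of small in-degree. All further arcs are taken from $G$. After fewer than $k$ vertices are deleted, Lemma~\ref{acyclic} lets each remaining vertex reach a set $W$ of at most $5k$ vertices, and fans lead from there to every remaining vertex of $X_0$. Symmetrically, every remaining vertex of $Y_0$ reaches all remaining vertices. One of the $k$ paths is still intact, and it joins the two halves.

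\begin{proof}
\textbf{Step 1: the orientation.} By Lemma~\ref{euler}, $D$ has an orientation $G_0$ with $\delta^0(G_0)\ge12k$. Let $T_0$ be the tournament $G_0[V_2]$. Either $V_1$ is empty or some vertex has all its neighbours in $V_2$, so $|V_2|\ge24k$. List $V_2$ by nondecreasing out-degree in $T_0$. Let $X$ consist of the first $3k-1$ vertices and $Y$ of the last $3k-1$. By \eqref{avg}, at most $2k-1$ vertices of $T_0[X]$ have in-degree less than $k$. So we can choose a set $X_0\subseteq X$ of $k$ vertices with in-degree at least $k$ in $T_0[X]$. Similarly, choose a set $Y_0\subseteq Y$ of $k$ vertices with out-degree at least $k$ in $T_0[Y]$.

As $D$ is $k$-strong, Theorem~\ref{menger} gives a family $\cP$ of $k$ disjoint paths from $X_0$ to $Y_0$ in $D$. By taking shortcuts, we make each of them minimal in $D$. Let $G$ arise from $G_0$ by reversing every arc whose reverse belongs to $A(\cP)$, and let $T=G[V_2]$. Then $G$ is an orientation of $D$ that contains $\cP$. Each vertex has lost at most one out-arc and gained at most one, and the same holds for in-arcs. Therefore:
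\begin{itemize}
\item[(G1)] $\delta^0(G)\ge12k-1\ge4|X|+1$;
\item[(G2)] $d^+_T(x)\le d^+_T(z)+2$ for all $x\in X$ and $z\in V_2\setminus X$;
\item[(G3)] every vertex of $X_0$ has in-degree at least $k-1$ in $T[X]$.
\end{itemize}
The same three statements hold in the converse of $G$, with $Y,Y_0$ in place of $X,X_0$.

\medskip
\textbf{Step 2: the arcs.} Let $U=V_2\cap V(\cP)$. Apply Lemma~\ref{acyclic} to $T[U]$ with $c=k-1$ and $M_0=A(\cP)\cap A(T)$, and to $T\setminus U$ with $c=k$ and $M_0=\emptyset$. The union $F$ of the two resulting digraphs is acyclic, spans $V_2$ and has no arc of $\cP$. Put
\[
W=Y_0\cup\{v\in U: d^+_F(v)<k-1\}\cup\{v\in V_2\setminus U: d^+_F(v)<k\}.
\]
Then $|W|\le k+(2k-1)+(2k+1)=5k$. By (G1), (G2) and Lemma~\ref{fan}, each vertex $u$ has a $(u,X)$-fan $\mathcal Q_u$ in $G$ whose paths have length at most $4$. Let $D^*$ be the spanning subdigraph of $G$ with the following arcs:
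\begin{itemize}
\item[(a)] the arcs of $F$ and of $\cP$;
\item[(b)] for each $v\in V_1$, $k$ arcs leaving $v$ and $k$ arcs entering $v$, chosen to include the arcs of $\cP$ at $v$;
\item[(c)] for each $w\in W$, the arcs of the $k$ paths of $\mathcal Q_w$ that end in $X_0$;
\item[(d)] for each $x\in X_0$, all arcs of $\mathcal Q_x$, and $k-1$ arcs from $X$ to $x$, which exist by (G3);
\item[(e)] the arcs obtained by carrying out (c) and (d) in the converse of $G$, with the roles of $X,X_0$ and $Y,Y_0$ exchanged and with $W$ defined from $X_0$ and the in-degrees in $F$.
\end{itemize}
Being a subdigraph of $G$, the digraph $D^*$ is oriented. It is built by sorting, Euler tours, Theorems~\ref{menger} and~\ref{konig}, the vertex moves in Lemma~\ref{acyclic} and greedy choices, and hence in polynomial time.

\begin{claim}\label{count}
$|A(D^*)|\le kn+k|V_1|+68k^2$.
\end{claim}

\begin{proof}
At most $|U|$ arcs of $\cP$ have both ends in $V_2$, and the others are counted in (b). So (a) and (b) give at most
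\[
|U|+(k-1)(|U|+k+1)+k(|V_2|-|U|+k+2)+2k|V_1|=kn+k|V_1|+2k^2+2k-1
\]
arcs. Items (c) and (d) give at most $5k\cdot4k+k\bigl(4(3k-1)+k-1\bigr)=33k^2-5k$ arcs, and so does (e). The sum is $kn+k|V_1|+68k^2-8k-1$.
\end{proof}

\textbf{Step 3: connectivity.} Fix a set $S$ of at most $k-1$ vertices. We say that $u$ \textbf{reaches} $v$ if $D^*\setminus S$ has a path from $u$ to $v$. The use of minimal paths in the next claim is taken from \cite{kang,zby}.

\begin{claim}\label{toW}
Every vertex $u\notin S$ reaches some vertex of $W$.
\end{claim}

\begin{proof}
By (b), we may assume that $u\in V_2$. Starting at $u$, follow arcs of $F\setminus S$ for as long as possible. Since $F$ is acyclic, we stop at a vertex $w$ with $N^+_F(w)\subseteq S$. Suppose that $w\notin W$. As $|S|\le k-1$, this forces $w\in U$ and $S=N^+_F(w)$. Let $P$ be the path of $\cP$ through $w$, and let $P'$ be its part from $w$ to its terminal vertex. By minimality, the only arc of $D$ from $w$ to a vertex of $P'$ is the first arc of $P'$, and this arc is not in $F$. Thus $P'$ avoids $S$, and it ends in $Y_0\subseteq W$.
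\end{proof}

\begin{claim}\label{toX}
Every vertex $w\in W\setminus S$ reaches every vertex $x\in X_0\setminus S$.
\end{claim}

\begin{proof}
One of the $k$ paths chosen for $w$ in (c) avoids $S$, so $w$ reaches some $x'\in X_0$. By (d), the whole fan $\mathcal Q_{x'}$ lies in $D^*$, and at least $k$ of its paths end at $x$ or at an in-neighbour of $x$ in $D^*$. One of these paths avoids $S$, so $x'$ reaches $x$.
\end{proof}

Some path of $\cP$ avoids $S$; say it runs from $x\in X_0$ to $y\in Y_0$. By Claims~\ref{toW} and~\ref{toX}, every vertex outside $S$ reaches $x$. The same argument in the converse, using (e), shows that $y$ reaches every vertex outside $S$. Hence $D^*\setminus S$ is strongly connected, and $D^*$ is $k$-strong. Together with Claim~\ref{count}, this proves the theorem.
\end{proof}

\section{Remarks and open problems}

Zhou, Bang-Jensen and Yan \cite[Problem 1]{zby} asked for the best semi-degree condition in Theorem~\ref{old}. In our proof, $X$ has to be larger than $X_0$ only because we must save arcs. Without the arc bound, Step 1 is already the whole construction, and a smaller semi-degree suffices.

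\begin{proposition}\label{orient}
Every $k$-strong split digraph $D$ with $\delta^0(D)\ge8k+4$ has a $k$-strong orientation.
\end{proposition}

\begin{proof}
Construct $\cP$ and $G$ as in Step 1, but with $|X|=|Y|=k$, $X_0=X$ and $Y_0=Y$. Then $\delta^0(G)\ge4k+1$ and (G2) holds. Let $|S|\le k-1$ and $u\notin S$. The first paragraph of the proof of Lemma~\ref{fan} gives a $(u,Z)$-fan with $Z\subseteq V_2\setminus X$ and $|Z|=3k+1$. At least $2k+2\ge2|S|+4$ of its paths avoid $S$. By Lemma~\ref{degree}, applied to their ends and to $S\cap V_2$, the digraph $G\setminus S$ has a path from $u$ to each vertex of $X\setminus S$. Symmetrically, it has a path from each vertex of $Y\setminus S$ to $u$. Since some path of $\cP$ avoids $S$, it follows that $G\setminus S$ is strongly connected.
\end{proof}

In particular, Conjecture~\ref{conj} holds for split digraphs with $8k+4$ in place of $2k$. The bound in Proposition~\ref{orient} cannot be lowered below $2k$: the complete digraph on $2k$ vertices is a $k$-strong split digraph of semi-degree $2k-1$, and each of its orientations has a vertex of out-degree less than $k$. This leaves the following variant of the problem in \cite{zby}.

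\begin{problem}
Where between $2k$ and $8k+4$ is the least semi-degree that forces a $k$-strong split digraph to have a $k$-strong orientation?
\end{problem}

\begin{thebibliography}{99}
\small
\setlength{\itemsep}{0pt}

\bibitem{bang}
J.~Bang-Jensen.
\newblock Problems and conjectures concerning connectivity, paths, trees and cycles in tournament-like digraphs.
\newblock {\em Discrete Math.}, 309:5655--5667, 2009.

\bibitem{book}
J.~Bang-Jensen and G.~Gutin.
\newblock {\em Digraphs: Theory, Algorithms and Applications}.
\newblock Springer, London, 2nd edition, 2009.

\bibitem{bhy}
J.~Bang-Jensen, J.~Huang, and A.~Yeo.
\newblock Spanning $k$-arc-strong subdigraphs with few arcs in $k$-arc-strong tournaments.
\newblock {\em J. Graph Theory}, 46(4):265--284, 2004.

\bibitem{bw}
J.~Bang-Jensen and S.~Wei.
\newblock Degree conditions for $k$-strong orientations of digraphs, 2026.
\newblock arXiv:2609.36551.

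\bibitem{boesch}
F.~Boesch and R.~Tindell.
\newblock Robbins's theorem for mixed multigraphs.
\newblock {\em Amer. Math. Monthly}, 87(9):716--719, 1980.

\bibitem{gjkv}
D.~Garamv\"olgyi, T.~Jord\'an, C.~Kir\'aly, and S.~Vill\'anyi.
\newblock Highly connected orientations from edge-disjoint rigid subgraphs.
\newblock {\em Forum Math. Pi}, 13:e11, 2025.

\bibitem{guo}
Y.~Guo.
\newblock Spanning local tournaments in locally semicomplete digraphs.
\newblock {\em Discrete Appl. Math.}, 79:119--125, 1997.

\bibitem{ht}
F.~Havet and S.~Thomass\'e.
\newblock Median orders of tournaments: a tool for the second neighborhood problem and Sumner's conjecture.
\newblock {\em J. Graph Theory}, 35:244--256, 2000.

\bibitem{kang}
D.~Y. Kang.
\newblock Sparse highly connected spanning subgraphs in dense directed graphs.
\newblock {\em Combin. Probab. Comput.}; arXiv:1801.01795, 2018.

\bibitem{kkks}
D.~Y. Kang, J.~Kim, Y.~Kim, and G.~Suh.
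\newblock Sparse spanning $k$-connected subgraphs in tournaments.
\newblock {\em SIAM J. Discrete Math.}, 31:2206--2227, 2017.

\bibitem{konig}
D.~K\H{o}nig.
\newblock Gr\'afok \'es m\'atrixok.
\newblock {\em Mat. Fiz. Lapok}, 38:116--119, 1931.

\bibitem{menger}
K.~Menger.
\newblock Zur allgemeinen Kurventheorie.
\newblock {\em Fund. Math.}, 10:96--115, 1927.

\bibitem{thomassen}
C.~Thomassen.
\newblock Configurations in graphs of large minimum degree, connectivity, or chromatic number.
\newblock {\em Ann. N. Y. Acad. Sci.}, 555:402--412, 1989.

\bibitem{zby}
J.~Zhou, J.~Bang-Jensen, and J.~Yan.
\newblock Sparse spanning $k$-strong oriented subdigraphs in split digraphs, 2026.
\newblock arXiv:2608.11578.

\bibitem{zbzy}
J.~Zhou, J.~Bang-Jensen, T.~Zhou, and J.~Yan.
\newblock Highly connected spanning oriented subdigraphs in generalizations of semicomplete digraphs, 2026.
\newblock arXiv:2607.17150.

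\bibitem{zy}
J.~Zhou and J.~Yan.
\newblock Proof of the linkage conjecture for highly connected tournaments, 2025.
\newblock arXiv:2507.22651.

\end{thebibliography}

\end{document}
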